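\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\pw}{\mathcal P(\omega)}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\Zu}{\mathcal Z_{\mathrm u}}
\newcommand{\hl}{\mathfrak{hl}}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\un}{un}

\title[Indestructible ultrafilters in the Silver model]
{Sacks indestructible ultrafilters in the Silver model}
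\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E05, 03E17, 03E35}
\keywords{Halpern--L\"auchli ideal, ultrafilter, Sacks forcing, Silver model}

\begin{document}

\begin{abstract}
We prove that Sacks indestructible ultrafilters exist in the Silver model,
which has no P-points. Every selective ultrafilter of the ground model extends
to one. We strengthen the theorem of Chodounsk\'y, Guzm\'an and Hru\v s\'ak that
Sacks indestructible ultrafilters are $\mathcal Z$-ultrafilters, replacing
asymptotic density by Banach density. We also prove that both $\mathfrak d<\hl$
and $\hl<\cov(\mathcal N)$ are consistent. This answers three of their questions.
\end{abstract}

\maketitle

\noindent
An ultrafilter on $\omega$ is \emph{Sacks indestructible} if it still generates
an ultrafilter after a Sacks real is added. Miller~\cite{Miller84} asked whether
such ultrafilters exist in $\mathsf{ZFC}$. The standard examples come from
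P-points, from ultrafilters of character less than $\mathfrak c$, and from
generic existence. All three sources fail in the Silver model, which makes it a
natural test case.

\begin{question}[Chodounsk\'y--Guzm\'an--Hru\v s\'ak~\cite{CGH}]\label{q:silver}
Is there a Sacks indestructible ultrafilter in the Silver model?
\end{question}

Our main result, Theorem~\ref{thm:silver}, gives a positive answer.

\section{Introduction and Notation}

Filters and ideals are on $\omega$ and are proper, and filters contain the
cofinite sets. A set is \emph{$\F$-null} if it is disjoint from a member of the
filter $\F$, and \emph{$\F$-positive} otherwise. We use these words also for
sets in forcing extensions. For a positive $Y$, the filter generated by
$\F\cup\{Y\}$ is denoted $\F\res Y$. A set $R$ \emph{reaps} $X$ if
$R\subseteq X$ or $R\cap X=\emptyset$.

We write $\I\le_{\mathrm K}\mathcal J$ if some $f\colon\omega\to\omega$ satisfies
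$f^{-1}[A]\in\mathcal J$ for all $A\in\I$. An ultrafilter is an
\emph{$\I$-ultrafilter} if its dual ideal is not $\le_{\mathrm K}$-above $\I$.
The sets of asymptotic density zero form the ideal $\mathcal Z$. The
\emph{upper Banach density} of $A$ is
\[
d^*(A)=\lim_{k\to\infty}\max_n\frac{|A\cap[n,n+k)|}{k}
      =\inf_{k\ge1}\max_n\frac{|A\cap[n,n+k)|}{k},
\]
and $\Zu=\{A: d^*(A)=0\}\subsetneq\mathcal Z$. A set is \emph{thick} if it
contains arbitrarily long intervals.

Let $\mathbf S$ be the set of perfect subtrees of $2^{<\omega}$. A family
$\mathcal R\subseteq[\omega]^\omega$ is \emph{Halpern--L\"auchli} if for each
$c\colon2^{<\omega}\to2$ there are $p\in\mathbf S$ and $A\in\mathcal R$ such that
$c$ is constant on $\bigcup_{n\in A}p\cap2^n$.

\begin{theorem}[Eisworth, Miller~\cite{Miller09}, Yiparaki~\cite{Yiparaki};
see~\cite{CGH}]\label{thm:char}
An ultrafilter is Halpern--L\"auchli iff it is Sacks indestructible iff it
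generates an ultrafilter in some extension with a new real.
\end{theorem}

An ideal $\I$ is \emph{HL} if $\pw\setminus\I$ is Halpern--L\"auchli. Put
\[H_c(p)=\{n: c\text{ is constant on }p\cap2^n\}.\]
Then $\I$ fails to be HL exactly when, for some $c$, it contains $H_c(p)$ for all
$p\in\mathbf S$. The cardinal $\hl$ is the least cofinality of an ideal that is
not HL. The following results are our starting point.

\begin{theorem}[Chodounsk\'y--Guzm\'an--Hru\v s\'ak~\cite{CGH}]\label{thm:CGH}
\leavevmode
\begin{enumerate}
\item An ideal $\le_{\mathrm K}$-below an HL ideal is HL.
\item $\mathcal Z$ is not HL, so Halpern--L\"auchli ultrafilters are
$\mathcal Z$-ultrafilters.
\item $\mathfrak d\le\hl\le\cof(\mathcal N)$, where $\mathcal N$ is the ideal of
Lebesgue null sets.
\item Halpern--L\"auchli ultrafilters exist generically (that is, they extend all
filters with fewer than $\mathfrak c$ generators) iff $\hl=\mathfrak c$.
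\item Ultrafilters of character less than $\mathfrak c$ are Halpern--L\"auchli.
\end{enumerate}
\end{theorem}

Besides Question~\ref{q:silver}, the paper~\cite{CGH} asks whether
$\mathsf{ZFC}$ proves $\mathfrak d=\hl$ and whether it proves
$\cov(\mathcal N)\le\hl$. In Section~\ref{sec:ideals} we improve~(2) and answer
both questions negatively. Sections~\ref{sec:sel} and~\ref{sec:ultra}, which do
not depend on Section~\ref{sec:ideals}, answer Question~\ref{q:silver}.

Silver forcing consists of the partial functions from $\omega$ to $2$ with
coinfinite domain. Its countable support iteration of length $\lambda$ is
denoted $\PP_\lambda$, and $s\in(2^\omega)^\lambda$ is the generic sequence. The
\emph{Silver model} is the $\PP_{\omega_2}$-extension of a model of
$\mathsf{CH}$. It satisfies
$\cof(\mathcal N)=\omega_1<\mathfrak u=\mathfrak c$. Chodounsk\'y and
Guzm\'an~\cite{CG} proved that it has no P-points (see also~\cite{CGV}), and
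Horvath and \"Ozalp~\cite{HO} proved that it has no Laver ultrafilters.

We use the following standard facts; see~\cite{BJ,Shelah}. Being proper and
$\omega^\omega$-bounding is preserved by countable support iterations, and holds
for Silver forcing. In an extension by such a forcing, for every sequence
$(x_k)_{k\in\omega}$ in a ground model set $X$ there is a ground model sequence
of finite sets $S_k\subseteq X$ with $x_k\in S_k$. We call this
\emph{finite covering}. Consider a countable support iteration of length
$\omega_2$ of proper posets of size $\mathfrak c$, over a model of $\mathsf{CH}$.
It preserves cardinals and forces $\mathfrak c\le\omega_2$. The intermediate
models satisfy $\mathsf{CH}$, every set of $\omega_1$ reals lies in one of them,
and no real first appears at a stage of uncountable cofinality. Finally,
$\PP_{\xi+\lambda}$ is equivalent to $\PP_\xi*\dot\PP_\lambda$.

\section{Halpern--L\"auchli ideals}\label{sec:ideals}

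The coloring used for $\mathcal Z$ in~\cite{CGH} equidistributes the color
patterns over each interval $(2^n,2^{n+1}]$. Walsh functions give a similar
effect on all long intervals.

\begin{theorem}\label{thm:Zu}
The ideal $\Zu$ is not HL.
\end{theorem}
\begin{proof}
Let $n=\sum_i n_i2^i$ be the binary expansion of $n$. For $t\in2^n$ put
$c(t)=\sum_{i<n}t(i)n_i \bmod 2$. We claim that for every $p\in\mathbf S$ and
every dyadic interval $J=[a2^k,(a+1)2^k)$,
\begin{equation}\label{eq:walsh}
|H_c(p)\cap J|\le |J|\,/\,|p\cap2^k|.
\end{equation}
Choose a branch $x_t$ of $p$ through each $t\in p\cap2^k$, and fix one such node
$t_0$. Every $n\in H_c(p)$ satisfies $\sum_i(x_t(i)+x_{t_0}(i))n_i=0 \bmod 2$
for all these $t$. For $n\in J$ this is an affine system in
$n_0,\dots,n_{k-1}$. Its rows $t+t_0$ are distinct, so its rank $r$ satisfies
$2^r\ge|p\cap2^k|$. This proves~\eqref{eq:walsh}. As $|p\cap2^k|\to\infty$, we
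get $H_c(p)\in\Zu$.
\end{proof}

\begin{corollary}\label{cor:Zu}
Every Sacks indestructible ultrafilter is a $\Zu$-ultrafilter. In particular, an
ultrafilter consisting of sets of positive upper Banach density is destroyed by
every new real.
\end{corollary}

This is a proper strengthening of Theorem~\ref{thm:CGH}(2).

\begin{proposition}
$\mathcal Z\not\le_{\mathrm K}\Zu$. Under $\mathsf{CH}$ there is a
$\mathcal Z$-ultrafilter disjoint from $\Zu$.
\end{proposition}
\begin{proof}
Let $f\colon\omega\to\omega$ and let $A_0\supseteq A_1\supseteq\cdots$ be outside
$\Zu$. We find $B\in\mathcal Z$ with $f^{-1}[B]\cap A_l\notin\Zu$ for all $l$.
This gives the first assertion, and a recursion of length $\omega_1$ through all
$f$ gives the second.

Assume that no singleton works as $B$. Then for every $l$ the set
$A'=\{n\in A_l:f(n)\ge2^l\}$ is outside $\Zu$. If
$A'\cap f^{-1}[\{v\}]\notin\Zu$ for some $v$, let $B_l=\{v\}$. Otherwise, for
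each $i\ge1$ choose a set $J_i\subseteq A'$ of size at least $i\,d^*(A')$,
contained in an interval of length $i$, on which $f\ge2^{l+i}$. Let
$B_l=\bigcup_if[J_i]$. In both cases $f^{-1}[B_l]\cap A_l\notin\Zu$ and
$\sum_{v\in B_l}1/v\le2^{1-l}$. So $B=\bigcup_lB_l$ works.
\end{proof}

Sparse thick sets lie in $\mathcal Z$ but not in $\Zu$. This extra room lets us
avoid random perfect trees.

\begin{theorem}\label{thm:random}
Assume $\mathsf{CH}$. Every measure algebra forces $\hl=\omega_1$. Hence
$\hl<\cov(\mathcal N)$ holds after adding $\omega_2$ random reals.
\end{theorem}
\begin{proof}
Let $c$ be the coloring of Theorem~\ref{thm:Zu}. Suppose that $A$ is thick and
$\nu$ is a Borel probability measure on $\mathbf S$. Given $l$, take $k\ge l$ with
$\int|p\cap2^k|^{-1}d\nu\le4^{-l}$ and a dyadic interval $J\subseteq A$ of length
$2^k$. By~\eqref{eq:walsh} and averaging, some interval $J_l\subseteq J$ of
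length $2^l$ has $\int|H_c(p)\cap J_l|\,d\nu\le2^{-l}$. Thus $\bigcup_lJ_l$ is a
thick subset of $A$ whose intersection with $H_c(p)$ is finite for $\nu$-almost
all $p$.

Enumerate these measures as $\nu_\alpha$, $\alpha<\omega_1$. A countable
$\subseteq^*$-decreasing sequence of thick sets has a thick pseudo-intersection.
So there is a $\subseteq^*$-decreasing sequence of thick sets $A_\alpha$ such
that $A_\alpha\cap H_c(p)$ is finite for $\nu_\alpha$-almost all $p$. A name
$\dot p$ for a perfect tree is a random variable with some distribution
$\nu_\alpha$, so $A_\alpha\cap H_c(\dot p)$ is forced to be finite. In the
extension, the ideal generated by the finite sets and the sets
$\omega\setminus A_\alpha$ is therefore not HL.
\end{proof}

To separate $\hl$ from $\mathfrak d$ we need an $\omega^\omega$-bounding forcing
that adds homogeneous perfect sets. Ours is modeled on the splitting trees of
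Spinas~\cite{Spinas}, with weak neighborhoods in place of cofinite sets.

Let $\mathbb B=\{g\in L^2(2^\omega):0\le g\le1\}$ with the weak topology. This
space is compact and metrizable, and multiplication by a fixed $u\in\mathbb B$ is
continuous. A Borel set \emph{carries} $g$ if $g$ vanishes almost everywhere
outside it. A \emph{cone} is an open subset of $\mathbb B$ closed under
$g\mapsto g/2$.

Let $K$ be a compact subset of the hyperspace of nonempty compact subsets of
$2^\omega$. A cone $O$ is a \emph{witness} for $K$ if every Borel set that
carries a member of $O$ includes a member of $K$. As $O$ is open, inner
regularity shows that it is enough to check closed sets. The union $O(K)$ of all
witnesses for $K$ is a witness. Let
\[\QQ=\{K:O(K)\ne\emptyset\},\]
ordered by inclusion. For closed $D\subseteq2^\omega$ put
$K\res D=\{P\in K:P\subseteq D\}$.

\begin{lemma}\label{lem:Q}
Let $K\in\QQ$, $g\in\mathbb B$, and let $D$ be closed.
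\begin{enumerate}
\item If $g1_D\in O(K)$, then $K\res D\in\QQ$.
\item If $K=K_1\cup K_2$ with $K_1,K_2$ compact, then $K_1\in\QQ$ or $K_2\in\QQ$.
\item If $K=K\res D$ and $g$ is bounded away from $0$ on $D$, then $g\in O(K)$.
\item If $g\in O(K)$ and $\mathcal D\subseteq\QQ$ is dense, then $g\in O(K')$ for
some $K'\subseteq K$ in $\mathcal D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $S$ carries $u\in O(K)$. The cone $\{h:hu\in O(K)\}$ contains $1$,
and if $T$ carries one of its members, then $S\cap T$ includes a member of $K$.
Taking $S=D$ gives~(1). If $O(K)$ is not a witness for $K_1$, we can choose $S$
including no member of $K_1$, which gives~(2).

For~(3) take $h\in O(K)$ and $l$ with $g\ge2^{-l}$ on $D$. Let $u=2^{-l}h/g$ on
$D$ and $u=0$ elsewhere. The set
\[\{g':\exists k\ \ g'u+2^{-k}h(1-1_D)\in O(K)\}\]
is a cone containing $g$. If $S$ carries a member of it, then
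$S\cup(2^\omega\setminus D)$ includes some $P\in K$, and so $P\subseteq S$. Hence
this cone is a witness for $K$.

For~(4) choose a closed $D$ on which $g$ is bounded away from $0$ and such that
$g1_D\in O(K)$. By~(1) there is $K'\subseteq K\res D$ in $\mathcal D$. Apply~(3).
\end{proof}

\begin{lemma}
$\QQ$ is proper and $\omega^\omega$-bounding.
\end{lemma}
\begin{proof}
Let $M$ be a countable elementary submodel, $K_0\in\QQ\cap M$, and let
$\mathcal D_k$ enumerate the dense sets in $M$. We choose conditions $K_k$ and
nonempty compact sets $T_k\subseteq O(K_k)$, all in $M$, with $T_0$ a singleton.
By Lemma~\ref{lem:Q}(4), $T_k$ is covered by the sets $O(K')$ for finitely many
$K'\subseteq K_k$ in $\mathcal D_k\cap M$. Let $K_{k+1}$ be the union of these
$K'$, and let $T_{k+1}\subseteq O(K_{k+1})$ be a compact neighborhood of
$T_k\cup\frac12T_k$.

Then $\bigcup_kT_k$ is a cone. A closed set carrying one of its members includes
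a member of every $K_k$, and by compactness a member of $K=\bigcap_kK_k$. So
$K\in\QQ$. By Lemma~\ref{lem:Q}(2), each $\mathcal D_k\cap M$ has a finite subset
that is predense below $K$.
\end{proof}

\begin{lemma}\label{lem:perfect}
If $D$ is closed and has positive measure, then some condition of $\QQ$ consists
of perfect subsets of $D$.
\end{lemma}
\begin{proof}
Choose $t\in2^{<\omega}$ such that $D$ has relative measure $>1/2$ in the basic
open set $[t]$. Let $n_0=|t|$ and $n_{i+1}=n_i+i+3$. Let $K$ consist of the
nonempty compact $P\subseteq[t]$ in whose tree each node of length $n_i$ has at
least two extensions of length $n_{i+1}$, for every $i$. This is a compact family
of perfect sets. An \emph{$i$-system} is a family of nodes
$t_\rho\in2^{n_{|\rho|}}$, $\rho\in2^{\le i}$, where $t_\emptyset=t$ and
$t_{\rho0},t_{\rho1}$ are distinct extensions of $t_\rho$. Let $O$ be the open set
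of those $g$ for which there are $i$ and an $i$-system such that the mean of $g$
on $[t_\rho]$ exceeds $2^{-i}$ for all $\rho\in2^i$.

If $g$ has mean $\theta$ on a node of length $n_j$, then it has mean at least
$\theta-2^{-j-3}$ on two of its extensions of length $n_{j+1}$. So an $i$-system
showing $g\in O$ can be continued forever with all means above $2^{-i-1}$. It
follows that $g/2\in O$, and that every closed set carrying $g$ includes a member
of $K$. The same estimate, started at $t$, gives a $2$-system showing
$1_D\in O$. By Lemma~\ref{lem:Q}(1), $K\res D\in\QQ$.
\end{proof}

\begin{theorem}\label{thm:d<hl}
It is consistent that $\mathfrak d=\omega_1$ and $\hl=\mathfrak c=\omega_2$.
\end{theorem}
\begin{proof}
Iterate $\QQ$ with countable support $\omega_2$ times over a model of
$\mathsf{CH}$. Then $\mathfrak d=\omega_1$ and $\mathfrak c\le\omega_2$. Let $\I$
be an ideal with a cofinal subset $\mathcal A$ of size at most $\omega_1$, and let
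$c\colon2^{<\omega}\to2$. Work in an intermediate model containing $\mathcal A$
and $c$. Take an ultrafilter $\U$ disjoint from $\mathcal A$, put
$C_n=\{x:c(x\res n)=1\}$, and let $f\in\mathbb B$ be the $\U$-limit of $1_{C_n}$.
Exchanging the colors if necessary, $f$ is bounded away from $0$ on a closed set
$D$ of positive measure.

By density, the generic filter $G$ of some later iterand contains the condition
$K$ given by Lemma~\ref{lem:perfect}. At that stage let $K'\subseteq K$ be a
condition and let $A\in\mathcal A$. By Lemma~\ref{lem:Q}(3), $f\in O(K')$. As $f$
is in the closure of $\{1_{C_n}:n\notin A\}$, there is $n\notin A$ with
$1_{C_n}\in O(K')$, and then $K'\res C_n$ is a condition. By compactness there is
a set $P$ belonging to all members of $G$. It is perfect, and by genericity
$\{n:P\subseteq C_n\}$ is contained in no member of $\mathcal A$. So $\I$ is HL.
\end{proof}

\section{Selective filters}\label{sec:sel}

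We now study names for subsets of $\omega$ in iterations of Silver forcing,
modulo a selective filter. Conditions will be represented by continuous maps, as
is done for Sacks forcing by Ciesielski and Pawlikowski~\cite{CP}, from whom we
borrow the word `prism'. See also~\cite{Zapletal}.

A Silver condition determines a \emph{Silver embedding} $2^\omega\to2^\omega$,
which writes its argument, in order, into the undefined positions. Compositions
of Silver embeddings are Silver embeddings. So are their injective pointwise
limits, by compactness of the space of all partial functions.

For a countable set $a$ of ordinals let $\Omega_a=(2^\omega)^a$. We abbreviate
$x\res(a\cap\beta)$ to $x\res\beta$. A \emph{prism} on $\Omega_a$ is a continuous
map $\Phi\colon\Omega_a\to\Omega_a$ of the form
\begin{equation}\label{eq:prism}
\Phi(x)(\beta)=e_{\beta,x\res\beta}(x(\beta)),
\end{equation}
where the maps $e_{\beta,x\res\beta}$ are Silver embeddings. Prisms are injective
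and closed under composition, which we write as juxtaposition. A prism induces
prisms on the initial segments of $a$, and we extend it by the identity to larger
index sets. An \emph{extended prism} on $\Omega_{\alpha+1}$ is defined in the same
way, except that any continuous injections are allowed at the last coordinate.

A \emph{box} is a set $E=a'\times n$ with $a'\subseteq a$ finite and $n\in\omega$.
We say that $\Phi$ \emph{fixes} $E$ if $\Phi(x)$ and $x$ always have the same bits
on $E$. For $\sigma\in2^E$, the prism $\iota_\sigma$ prefixes
$\sigma(\beta,\cdot)$ to $x(\beta)$ for each $\beta\in a'$. The ranges of the
$\iota_\sigma$ form a clopen partition of $\Omega_a$. If $\Psi$ is a prism, then
the equations
\[\Psi^E\iota_\sigma=\iota_\sigma\Psi\qquad(\sigma\in2^E)\]
define a prism $\Psi^E$ that fixes $E$. The same holds for extended prisms.

The next lemma is the usual continuous reading of names.

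\begin{lemma}\label{lem:read}
Let $\Phi$ be a prism on $\Omega_a$, where $a\subseteq\lambda$.
\begin{enumerate}
\item There is a condition $[\Phi]\in\PP_\lambda$ that belongs to the generic
filter exactly when $s\in\ran\Phi$.
\item A closed subset of $\Omega_a$ that is forced to contain $s\res a$ equals
$\Omega_a$.
\item Let $q\le[\Phi]$ and let $\dot u$ name a point of a Borel subset $B$ of a
Polish space. There are a countable $b\supseteq a$, a prism $\Theta$ on
$\Omega_b$ and a continuous $f\colon\Omega_b\to B$ such that $[\Phi\Theta]\le q$
and $[\Phi\Theta]$ forces $\dot u=f((\Phi\Theta)^{-1}(s)\res b)$. If $\dot u$ is a
$\PP_\mu$-name, then $f(x)$ depends only on $x\res\mu$.
\item A sequence $x$ is $\PP_\lambda$-generic iff $\Phi(x)$ is. Moreover,
$x\res\mu$ and $\Phi(x)\res\mu$ generate the same extension for each $\mu$.
\item For every Borel map $g$ from $\Omega_a$ to a Polish space there is a prism
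$\Theta$ on $\Omega_a$ such that $g\Theta$ is continuous.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(1) let $[\Phi](\beta)$ name the Silver condition of
$e_{\beta,\Phi^{-1}(s\res\beta)}$. Item~(2) follows from~(1), as every nonempty
open set includes the range of some $\iota_\sigma$.

In~(3) we may assume that $B=\omega^\omega$, since $B$ is a continuous image of
this space. For a condition $r$ and $\sigma\in2^{a'\times n}$, let $r*\sigma$ be
obtained by filling the first $n$ undefined positions of each $r(\beta)$,
$\beta\in a'$, according to $\sigma$. The standard fusion, as in~\cite{BL}, gives
$r\le q$ whose support $b\supseteq a$ is an increasing union of finite sets $a_n$
with the following property. For $\sigma\in2^{a_n\times n}$, the condition
$r*\sigma$ decides $\dot u\res n$, and decides each $r(\beta)$, $\beta\in a_n$, up
to its $n$th undefined position. Following these decisions along $x\in\Omega_b$
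defines $f(x)$ and a prism $\Psi$ with $[\Psi]$ equivalent to $r$. The argument
for~(2) shows that $[\Psi]\le[\Phi]$ iff $\ran\Psi\subseteq\ran\Phi$. So
$\Theta=\Phi^{-1}\Psi$ is defined, and it is a prism. Suppose that $\dot u$ is a
$\PP_\mu$-name. If $f$ separated two points that agree below $\mu$, then two
conditions $[\Psi\iota_\sigma]$ with the same restriction to $\mu$ would force
$\dot u$ into disjoint open sets, which is impossible.

By~(3), $[\Theta]\mapsto[\Phi\Theta]$ is an isomorphism from a dense subset of
$\PP_\lambda$ onto a set dense below $[\Phi]$. This gives~(4). For~(5) assume that
$a=\lambda$ and apply~(3) to the point $(s,g(s))$ of the graph of $g$.
\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
Boxes $E_k$ can be chosen, depending only on $\Theta_0,\dots,\Theta_{k-1}$, so
that the following holds. If each $\Theta_k$ is a prism fixing $E_k$, then there
are prisms $\Psi_k$ with $\Psi_k=\Theta_k\Psi_{k+1}$ for all $k$. The same is true
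of extended prisms.
\end{lemma}
\begin{proof}
Let the boxes increase to $a\times\omega$, so fast that for $j<k$ the bits of
$\Theta_j\cdots\Theta_{k-1}(x)$ on $E_{k-1}$ depend only on the bits of $x$ on
$E_k$. Then $\Theta_j\cdots\Theta_k$ converges uniformly, as $k\to\infty$, to a
map $\Psi_j$ fixing $E_j$, and $\Psi_j=\Theta_j\Psi_{j+1}$. It remains to check
injectivity at each coordinate. Suppose that $x,x'$ first differ at the
coordinate $\beta$. For large $k$ the same is true of $\Psi_k(x),\Psi_k(x')$, and
hence of their images under $\Theta_j\cdots\Theta_{k-1}$.
\end{proof}

A filter $\F$ is \emph{selective} if each countable subfamily has a
pseudo-intersection in $\F$, and for each interval partition some member of $\F$
meets every interval at most once. We do not require $\F$ to be an ultrafilter.
The following facts are known. For~(2) see~\cite{Laflamme}, and the proof of~(3)
is a version of the game argument in~\cite{CGH}.

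\begin{lemma}\label{lem:sel}
Let $\F$ be selective.
\begin{enumerate}
\item $\F\res Y$ is selective for positive $Y$, and $\F$ generates a selective
filter in every proper $\omega^\omega$-bounding extension.
\item If $A_t\in\F$ for all $t\in\omega^{<\omega}$, then there is
$\{n_0<n_1<\cdots\}\in\F$ with $n_k\in A_{\langle n_0,\dots,n_{k-1}\rangle}$ for
all $k$.
\item For every continuous $C\colon2^\omega\to\pw$ there are a positive $R$ and a
continuous injection $h\colon2^\omega\to2^\omega$ such that $R$ reaps all values
of $Ch$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each interval partition, some member of $\F$ has at most one point in any two
consecutive intervals. Together with finite covering this gives~(1). For~(2) take
a pseudo-intersection $A\subseteq A_\emptyset$ of the sets $A_t$ in $\F$. Choose
$0=l_0<l_1<\cdots$ with $A\setminus l_{j+1}\subseteq A_t$ for all increasing $t$
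with entries below $l_j$. Thin out $A$ as above for the intervals
$[l_j,l_{j+1})$.

For~(3) we are done if, for some $t\in2^{<\omega}$, the complement of
$\bigcup_{y\in[t]}C(y)$ is positive. Otherwise, given finitely many nodes, there
is a set in $\F$ of numbers $n$ such that each of the nodes has an extension $t'$
with $n\in C(y)$ for all $y\in[t']$. Alternate such extensions with splitting, and
choose the numbers by~(2). This gives a perfect set on which all values of $C$
include one member of $\F$.
\end{proof}

For the rest of the section fix a selective filter $\F$. For a continuous
$Y\colon\Omega_a\to\pw$ let $\un(Y)$ be the union of its values. Call $Y$
\emph{negligible} if for every prism $\Phi$ on $\Omega_a$ there is a prism $\Psi$
on $\Omega_a$ with $\un(Y\Phi\Psi)$ null. Finite unions of negligible maps are
negligible. When $a$ is an ordinal, Lemma~\ref{lem:read} shows that $Y$ is
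negligible iff $\PP_a$ forces $Y(s)$ to be null.

A clopen set $K\subseteq\Omega_a$ is \emph{$E$-large} if it meets the range of
every prism fixing the box $E$. Enlarging $E$ preserves largeness. Put
\[L(Y,E)=\bigl\{n:\{x:n\in Y(x)\}\text{ is $E$-large}\bigr\}.\]
Largeness has a \emph{Fubini property}: if $a'$ is an initial segment of $a$, then
$K$ is $E$-large iff the clopen set
$K'=\{u\in\Omega_{a'}:K_u\text{ is $E$-large}\}$ is $E$-large. Here $K_u$ is the
fiber of $K$ over $u$, and $E$ is restricted to the relevant coordinates. The
implication from right to left is immediate. Conversely, suppose that $\Phi$ fixes
$E$ and avoids $K'$. There are only finitely many fibers, and they are locally
constant in $u$. For each fiber $K_{\Phi(u)}$ choose a prism that fixes $E$ and
avoids it. These combine with $\Phi$ to a prism avoiding $K$.

\begin{lemma}\label{lem:negl}
$Y$ is negligible iff $L(Y\Phi,E)$ is null for all prisms $\Phi$ and boxes $E$.
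\end{lemma}
\begin{proof}
Let $Y$ be negligible. Treating the $\sigma\in2^E$ in turn, find $\Psi$ such that
all the sets $\un(Y\Phi\iota_\sigma\Psi)$ are null. Their union
$\un(Y\Phi\Psi^E)$ includes $L(Y\Phi,E)$.

For the converse, fix $\Phi$ and perform a fusion. At step $k$, for any
$n_k\notin L(Y\Phi\Theta_0\cdots\Theta_{k-1},E_k)$ there is $\Theta_k$ fixing
$E_k$ with $n_k\notin\un(Y\Phi\Theta_0\cdots\Theta_k)$. By Lemma~\ref{lem:sel}(2)
we can arrange that $\{n_k:k\in\omega\}\in\F$. Then $\un(Y\Phi\Psi_0)$ is null.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $\alpha<\omega_1$, $A\subseteq\omega$, and let $q\in\PP_\alpha$ force that
$\dot R\subseteq A$ is positive. There are $q'\le q$ and a positive $Y\subseteq A$
such that $q'$ forces every ground model subset of $Y\setminus\dot R$ to be null.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:read} we may assume that $q$ is trivial and $\dot R=R(s)$, where
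$R$ is continuous and not negligible. Take $\Phi$ and $E$ such that
$L(R\Phi,E)$ is positive. Note that this set is included in $A$. If the lemma
fails, then for every prism $\Phi'$ and every positive $Y\subseteq A$ there is
$\Psi$ such that $Y\setminus\un(R\Phi'\Psi)$ is positive. Treating the
$\sigma\in2^E$ in turn, we get $\Psi$ and a positive subset of $L(R\Phi,E)$ that
is disjoint from all the sets $\un(R\Phi\iota_\sigma\Psi)$. This contradicts
$L(R\Phi,E)\subseteq\un(R\Phi\Psi^E)$.
\end{proof}

The last lemma of this section removes unwanted coordinates from a name. For
$a\subseteq b$, a \emph{section} is a continuous $\pi\colon\Omega_a\to\Omega_b$
such that $\pi(x)(\beta)$ has the form~\eqref{eq:prism} for $\beta\in a$, and
depends only on $x\res\beta$ for $\beta\in b\setminus a$. Composing a section with
a prism, on either side, gives a section.

\begin{lemma}\label{lem:elim}
If $a\subseteq b$ and $Y\colon\Omega_b\to\pw$ is not negligible, then there is a
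section $\pi\colon\Omega_a\to\Omega_b$ such that $Y\pi$ is not negligible.
\end{lemma}
\begin{proof}
We use induction on the order type of $b$. Composing with a prism, we may assume
that $L(Y,E)$ is positive for a box $E=b'\times n$. Let $z\colon\Omega_b\to\Omega_b$
set to zero all bits in $((b\setminus a)\times\omega)\setminus E$. This map is a
uniform limit of prisms fixing $E$, so $L(Yz,E)\supseteq L(Y,E)$. Also $z\pi$ is a
section whenever $\pi$ is. Hence we may assume that $Y=Yz$. Now $Y$ does not depend
on the coordinates outside $a\cup b'$. We delete them, as a section may give them
the value zero. This does not shrink $L(Y,E)$. If now $b=a$, we are done.

Otherwise let $\gamma=\max(b\setminus a)$. Write points of $\Omega_b$ as $(u,t,w)$
with the parts below, at and above $\gamma$. For $\tau\in2^n$ let $\bar\tau$ be
$\tau$ followed by zeros, and define a continuous map on $\Omega_{b\cap\gamma}$ by
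\[Y_\tau(u)=L(Y(u,\bar\tau,\cdot),E).\]
The Fubini property gives $L(Y,E)\subseteq L(\bigcup_\tau Y_\tau,E)$. By
Lemma~\ref{lem:negl}, some $Y_\tau$ is not negligible. By the inductive hypothesis
and Lemma~\ref{lem:negl}, there are a section
$\pi'\colon\Omega_{a\cap\gamma}\to\Omega_{b\cap\gamma}$ and a box $E'$ with
$L(Y_\tau\pi',E')$ positive. Put $\pi(v,w)=(\pi'(v),\bar\tau,w)$. If a box $E''$
includes $E'$ and the part of $E$ above $\gamma$, then the Fubini property gives
$L(Y\pi,E'')\supseteq L(Y_\tau\pi',E')$.
\end{proof}

\section{Halpern--L\"auchli ultrafilters}\label{sec:ultra}

\begin{theorem}\label{thm:silver}
Let $V$ satisfy $\mathsf{CH}$. In the Silver model over $V$, every selective
ultrafilter of $V$ extends to a Sacks indestructible ultrafilter.
\end{theorem}

Let $W_\xi$ be the $\PP_\xi$-extension of $V$. We shall build an increasing
sequence of ultrafilters $\U_\xi\in W_\xi$. At a stage of cofinality $\omega_1$ the
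union of the earlier terms is already an ultrafilter, so no choice is left. We must
therefore prepare in advance for names of future colorings. Each preparation
requires another one at an earlier stage, and this leads to finite chains of names.

Until Lemma~\ref{lem:transfer} we work in a fixed model $N=W_\xi$, $\xi<\omega_2$.
A \emph{frame} is a sequence
$0=\alpha_0\le\alpha_1\le\dots\le\alpha_m=\alpha<\omega_1$. A sequence
$X=(X_0,\dots,X_m)$ of continuous maps $\Omega_\alpha\to\pw$ is \emph{adapted} if
$X_i(x)$ depends only on $x\res\alpha_i$. In particular $X_0$ is just a set. A
\emph{placement} is a strictly increasing map $j\colon\alpha\to\lambda$ with
$\lambda<\omega_2$ and $j\in V$.

\begin{definition}
An adapted sequence $R_0\supseteq\dots\supseteq R_m$ is an \emph{$\F$-flag} if
$R_0$ is $\F$-positive and, for all $i<m$, all placements $j\colon\alpha\to\lambda$
and all $\mu\le\lambda$ with $j^{-1}[\mu]=\alpha_i$, the poset $\PP_\lambda$ forces:
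\begin{equation}\label{eq:flag}
\text{every subset of }(R_i\setminus R_{i+1})(s\circ j)
\text{ in }N[s\res\mu]\text{ is $\F$-null.}
\end{equation}
\end{definition}

By induction on $i$, each $R_i(s\circ j)$ is forced to be positive. By
Lemma~\ref{lem:read}(4), the composition of a flag with a prism is a flag, and an
adapted $R$ is a flag if $R\iota_\sigma$ is a flag for all $\sigma\in2^E$. An
$\F$-flag is an $\F'$-flag whenever $\F'\supseteq\F$ and $R_0$ is $\F'$-positive.

\begin{definition}
A \emph{task} for $\F$ consists of a frame, an adapted $X$ with $X_0$ positive, and
a continuous $C\colon\Omega_{\alpha+1}=\Omega_\alpha\times2^\omega\to\pw$. A flag
$R$ \emph{decides} $(X,C)$ if $R_0\subseteq X_0$ and, for all $x$ and $y$,
\begin{itemize}
\item[(a$_i$)] $R_i(x)\subseteq X_i(x)$ or $R_{i-1}(x)\cap X_i(x)=\emptyset$, for
$1\le i\le m$;
\item[(b)] $R_m(x)$ reaps $C(x,y)$.
\end{itemize}
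The filter $\F$ is \emph{good} if for every task there are an extended prism $\Phi$
and an $\F$-flag deciding $(X\Phi,C\Phi)$.
\end{definition}

Here $X\Phi$ uses the prism that $\Phi$ induces on $\Omega_\alpha$. The clauses
(a$_i$) and (b) are closed conditions on $(x,y)$. They survive shrinking the sets
$R_i(x)$, and composing everything with an extended prism. If $\F$ is good and $Y$
is positive, then $\F\res Y$ is good, as we may replace $X_0$ by $X_0\cap Y$.

\begin{lemma}\label{lem:selgood}
Selective filters are good.
\end{lemma}
\begin{proof}
Fix a task. Let $s$ be $\PP_\alpha$-generic and $N_i=N[s\res\alpha_i]$. The filter
$\F$ generates a selective filter in each $N_i$. We prove the following by downward
induction on $i$. In $N_i$, for every positive $A$ there are a positive
$R_i\subseteq A$, a condition of the remaining iteration, and names for sets
$R_k\in N_k$ ($i<k\le m$) and for a continuous injection $h$, such that the
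condition forces:
\begin{itemize}
\item $R_i\supseteq\dots\supseteq R_m$, and for $i\le k<m$ every subset of
$R_k\setminus R_{k+1}$ in $N_k$ is null;
\item $R_k\subseteq X_k(s)$ or $R_{k-1}\cap X_k(s)=\emptyset$, for $i<k\le m$;
\item $R_m$ reaps $C(s,h(y))$ for all $y$.
\end{itemize}
For $i=m$ apply Lemma~\ref{lem:sel}(3) to $\F\res A$. Let $i<m$, and consider the
forcing that leads from $N_i$ to $N_{i+1}$. If some condition forces
$A\cap X_{i+1}(s)$ to be null, strengthen it and shrink $A$ so that this
intersection is forced to be empty, and put $A'=A$. Otherwise put
$A'=A\cap X_{i+1}(s)$. Apply the inductive hypothesis to $A'$ in $N_{i+1}$. Apply
Lemma~\ref{lem:proj} to the resulting name for $R_{i+1}$, getting a stronger
condition and a positive $R_i\subseteq A$. Finally intersect all the later sets
with $R_i$. This completes the induction.

Take $i=0$ and $A=X_0$. Lemma~\ref{lem:read}(3) gives a prism $\Phi$ on
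$\Omega_\alpha$ on which the names are read by an adapted sequence $R$ and a
continuous map $x\mapsto h_x$ into the Polish space of continuous injections. Extend
$\Phi$ by $(x,y)\mapsto(\Phi(x),h_x(y))$. By Lemma~\ref{lem:read}(2) and~(4), $R$ is
decreasing and satisfies (a$_i$) and (b) for $(X\Phi,C\Phi)$ at every point. It also
satisfies~\eqref{eq:flag} for the identity placement $\alpha\to\alpha$.

Suppose that~\eqref{eq:flag} fails for some $i,j,\mu$. Identify $\Omega_\alpha$ with
$\Omega_a$, where $a=j[\alpha]$. Reading the counterexample gives $b\supseteq a$, a
prism $\Psi$ on $\Omega_b$, and a non-negligible $Y$ on $\Omega_{b\cap\mu}$ such that
\[Y(x\res\mu)\subseteq(R_i\setminus R_{i+1})(\Psi(x)\res a)
\quad\text{for all }x\in\Omega_b.\]
By Lemma~\ref{lem:elim} there is a section
$\pi\colon\Omega_{a\cap\mu}\to\Omega_{b\cap\mu}$ with $Y\pi$ not negligible. Extend
it to a section $\bar\pi\colon\Omega_a\to\Omega_b$, using the identity on
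$a\setminus\mu$ and zero on the other new coordinates. Then
$\Theta(x)=\Psi(\bar\pi(x))\res a$ is a prism on $\Omega_\alpha$, and
\[Y\pi(x\res\alpha_i)\subseteq(R_i\setminus R_{i+1})(\Theta(x))
\quad\text{for all }x\in\Omega_\alpha.\]
If $s$ is $\PP_\alpha$-generic, then so is $\Theta(s)$, with the same intermediate
models. The case of the identity placement now shows that $Y\pi(s\res\alpha_i)$ is
forced to be null. So $Y\pi$ is negligible, a contradiction.
\end{proof}

\begin{lemma}\label{lem:box}
If $\F$ is good, then for every task and every box $E$ the extended prism in the
definition of goodness can be chosen to fix $E$.
\end{lemma}
\begin{proof}
For $\sigma,\tau\in2^E$ let $d(\sigma,\tau)$ be the largest $d\le m$ such that
$\sigma$ and $\tau$ agree on the coordinates below $\alpha_d$. We treat the members
of $2^E$ one at a time. At each moment let $l(\tau)$ be the maximum of
$d(\sigma,\tau)$ over the treated $\sigma$, or $0$ if there are none. We maintain an
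extended prism $\Phi$ fixing $E$ and a flag $R$ with $R_0\subseteq X_0$, such that on
the range of each $\iota_\tau$:
\begin{itemize}
\item (a$_i$) holds for $X\Phi$ when $1\le i\le l(\tau)$;
\item $R_i=R_{l(\tau)}$ when $i\ge l(\tau)$;
\item (b) holds for $C\Phi$ if $\tau$ has been treated.
\end{itemize}
Start with the identity and $R_i=X_0$ for all $i$.

To treat $\sigma$, let $l=l(\sigma)$. Form a task by putting
$X'_i=R_i\iota_\sigma$ for $i\le l$, $X'_i=X_i\Phi\iota_\sigma$ for $i>l$, and
$C'=C\Phi\iota_\sigma$. Take $\Psi$ and a flag $R'$ deciding $(X'\Psi,C'\Psi)$. We
check by induction that $R'_i\subseteq R_i\iota_\sigma\Psi$. This is clear for $i=0$.
Let $1\le i\le l$. At a generic point $s$, the set $R'_{i-1}(s)$ is a positive subset
of $R_{i-1}\iota_\sigma\Psi(s)$ lying in $N[s\res\alpha_{i-1}]$. Since
$R\iota_\sigma\Psi$ is a flag, it meets $R_i\iota_\sigma\Psi(s)$. Thus the first
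alternative of (a$_i$) holds at generic points, and hence everywhere. For $i>l$ use
$R'_i\subseteq R'_l$ and $R_i\iota_\sigma=R_l\iota_\sigma$.

Replace $\Phi$ by $\Phi\Psi^E$, and $R$ by the adapted sequence $R''$ defined by
\[R''_i\iota_\tau=R_i\iota_\tau\Psi\cap R'_{\min(i,d(\sigma,\tau))}
\qquad(\tau\in2^E).\]
Fix $\tau$ and put $d=d(\sigma,\tau)$. For $i\le d$ we have $R''_i\iota_\tau=R'_i$.
For $d\le i<m$ we have
$(R''_i\setminus R''_{i+1})\iota_\tau\subseteq(R_i\setminus R_{i+1})\iota_\tau\Psi$.
So $R''\iota_\tau$ is a flag, and hence $R''$ is a flag. The old instances of (a$_i$)
and (b) persist, and on the range of $\iota_\sigma$ all of them now hold. By
adaptedness, (a$_i$) holds on the range of $\iota_\tau$ for $i\le d$. Finally,
$R''_i\iota_\tau$ does not depend on $i$ for $i\ge\max(l(\tau),d)$. So all three
requirements are maintained. At the end $l(\tau)=m$ for every $\tau$.
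\end{proof}

Products of Sacks indestructible ultrafilters are Sacks
indestructible~\cite{Miller09}. Good filters have a similar closure property.

\begin{lemma}\label{lem:sum}
Let $\G$ and $\F_k$ $(k\in\omega)$ be good filters, and let $A_k\in\F_k$ be pairwise
disjoint. Then $\F=\{A:\{k:A\in\F_k\}\in\G\}$ is good.
\end{lemma}
\begin{proof}
Let $(X,C)$ be a task for $\F$. The set $X'_0$ of those $k$ for which $X_0$ is
$\F_k$-positive is $\G$-positive. Perform a fusion of extended prisms. At a step
$k\in X'_0$, get $\Theta_k$ and an $\F_k$-flag from Lemma~\ref{lem:box}, applied to
the task composed with $\Theta_0\cdots\Theta_{k-1}$ and with $X_0\cap A_k$ in place of
$X_0$. At other steps use the identity. Compose the task with $\Psi_0$ and the $k$th
flag with $\Psi_{k+1}$. We may thus assume that for each $k\in X'_0$ an $\F_k$-flag
$R^k$ decides $(X,C)$, and $R^k_0\subseteq A_k$. Define
\begin{align*}
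X'_i(x)&=\{k\in X'_0:R^k_i(x)\subseteq X_i(x)\},\\
C'(x,y)&=\{k\in X'_0:R^k_m(x)\subseteq C(x,y)\}.
\end{align*}
These maps are Borel, and $X'_i(x)$ depends only on $x\res\alpha_i$. By
Lemma~\ref{lem:read}(5), after composing everything with a prism they are continuous,
so they form a task for $\G$. After one more composition, some $\G$-flag $K$ decides
$(X',C')$. Put
\[R_i(x)=\bigcup\{R^k_i(x):k\in K_i(x)\}.\]
The maps $R_i$ are continuous because the sets $A_k$ are disjoint. So $R$ is adapted
and decreasing, and $R_0\subseteq X_0$ is $\F$-positive. If
$K_i(x)\subseteq X'_i(x)$, then $R_i(x)\subseteq X_i(x)$. If
$K_{i-1}(x)\cap X'_i(x)=\emptyset$, then every $R^k$ with $k\in K_{i-1}(x)$ satisfies
the second alternative of (a$_i$) at $x$, and so does $R$. Clause (b) follows in the
same way.

To verify~\eqref{eq:flag}, let $Y\in N[s\res\mu]$ be a subset of
$(R_i\setminus R_{i+1})(x)$, where $x=s\circ j$. If $k\notin K_i(x)$, then
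$Y\cap A_k=\emptyset$. If $k\in K_{i+1}(x)$, then
$Y\cap A_k\subseteq(R^k_i\setminus R^k_{i+1})(x)$, so $Y$ is $\F_k$-null. Hence the
set $\{k:Y\text{ is $\F_k$-positive}\}$, which lies in $N[s\res\mu]$, is included in
$(K_i\setminus K_{i+1})(x)$. It is therefore disjoint from some $B\in\G$. By finite
covering there is a sequence $(B_k)_{k\in B}$ in $N$ with $B_k\in\F_k$ and
$B_k\cap Y=\emptyset$. Its union belongs to $\F$, so $Y$ is $\F$-null.
\end{proof}

\begin{corollary}\label{cor:extend}
The union of an increasing sequence $(\F_k)_{k\in\omega}$ of good filters extends to
a good ultrafilter.
\end{corollary}
\begin{proof}
First we extend it to a good filter. We may assume that the sequence is strictly
increasing. Choose decreasing sets $B_k\in\F_{k+1}\setminus\F_k$, and let
$B_{-1}=\omega$. The sets $A_k=B_{k-1}\setminus B_k$ are disjoint, and $A_k$ is
$\F_k$-positive. Apply Lemma~\ref{lem:sum} to the filters $\F_k\res A_k$ and a
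selective ultrafilter $\G$, which exists because $N$ satisfies $\mathsf{CH}$.

By $\mathsf{CH}$ there are $\omega_1$ tasks with $X_0=\omega$. Build an increasing
$\omega_1$-sequence of good filters above the one just found. At successor steps add
the first term of a flag that goodness provides for the next task. At limit steps use
the previous paragraph. Let $\U$ be the union. All the chosen flags are $\U$-flags.
Tasks with $m=0$ and constant $C$ show that $\U$ is an ultrafilter. For a task with
an arbitrary $X_0\in\U$, intersect the corresponding flag with $X_0$. So $\U$ is good.
\end{proof}

The next lemma is the reason for allowing all placements in the definition of a flag.

\begin{lemma}\label{lem:transfer}
Let $\xi\le\eta<\omega_2$, let $\U$ be an ultrafilter in $W_\xi$, and let $\F$ be the
filter that it generates in $W_\eta$.
\begin{enumerate}
\item Every $\U$-flag of $W_\xi$ is an $\F$-flag in $W_\eta$.
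\item If $\U$ is good in $W_\xi$, then $\F$ is good in $W_\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\eta=\xi+\rho$. The instance of~\eqref{eq:flag} over $W_\eta$ for
$j,\lambda,\mu$ follows from the instance over $W_\xi$ for
$\beta\mapsto\rho+j(\beta)$, $\rho+\lambda$, $\rho+\mu$. This proves~(1).

For~(2) work in $W_\xi$. Let $q\in\PP_\rho$ force that $(\dot X,\dot C)$ is a task for
$\F$ with the frame $\alpha_0,\dots,\alpha_m$. Read this name continuously on a prism
$\Phi$ on $\Omega_a$ with $[\Phi]\le q$. By properness we may enlarge $a$ so that
$a\in V$. Let $\beta$ be the order type of $a$, and identify $\Omega_a$ with
$\Omega_\beta$. The reading gives jointly continuous maps $X_i(u,x)$ and $C(u,x,y)$,
where $u\in\Omega_\beta$. Then $(\omega,X_0,\dots,X_m)$ and $C$ form a task for $\U$
with the frame
\[0\le\beta\le\beta+\alpha_1\le\dots\le\beta+\alpha_m.\]
Goodness gives an extended prism $\Theta$ and a $\U$-flag $(A,R_0,\dots,R_m)$ for this
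task. Note that $A\in\U$. Let $\Theta'$ be the prism induced on $\Omega_\beta$.

Let $s$ be $\PP_\rho$-generic below $[\Phi\Theta']$, and put
$s'=(\Phi\Theta')^{-1}(s)$ and $u=s'\res a$. Then $s'$ is generic and
$W_\xi[s']=W_\xi[s]$. The given task is evaluated as
$(X(\Theta'(u),\cdot),C(\Theta'(u),\cdot))$. The remaining coordinates of
$\Theta(u,\cdot)$ form an extended prism. By absoluteness, $R(u,\cdot)$ satisfies
(a$_i$) and (b) for the task composed with this prism. The first set of the task is
$\F$-positive, so it meets $A$ and must include $R_0(u)$. The set $R_0(u)$ is positive,
being the generic value of a term of a flag.

Finally, let $j$ be a placement over $W_\xi[s']$. The enumeration of $a$, followed by
$j$ shifted by $\rho$, is a placement over $W_\xi$. As in~(1), this
gives~\eqref{eq:flag} for $R(u,\cdot)$. So $[\Phi\Theta']\le q$ forces that the required
prism and flag exist.
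\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:silver}]
Let $\U_0$ be a selective ultrafilter of $V$. It is good by Lemma~\ref{lem:selgood}. We
define an increasing sequence $(\U_\eta)_{\eta<\omega_2}$ such that $\U_\eta$ is a good
ultrafilter in $W_\eta$. All choices are made using a well-ordering of names fixed in
$V$, so that $(\U_\xi)_{\xi<\eta}\in W_\eta$.

Let $\eta$ be a successor or a limit of countable cofinality, and let $(\xi_k)$ be
nondecreasing and cofinal in $\eta$. By Lemma~\ref{lem:transfer}(2), the ultrafilters
$\U_{\xi_k}$ generate good filters in $W_\eta$. Corollary~\ref{cor:extend} gives
$\U_\eta$.

Let $\eta$ have cofinality $\omega_1$. Every real of $W_\eta$ appears earlier, so
$\U_\eta=\bigcup_{\xi<\eta}\U_\xi$ is an ultrafilter in $W_\eta$. A task for $\U_\eta$ is
coded by a real, so it is a task for some $\U_\xi$ in $W_\xi$ with $\xi<\eta$. Take an
extended prism and a $\U_\xi$-flag for it there. By Lemma~\ref{lem:transfer}(1) this is a
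$\U_\eta$-flag in $W_\eta$, and the clauses (a$_i$) and (b) are absolute. So $\U_\eta$ is
good.

The union $\U=\bigcup_{\xi<\omega_2}\U_\xi$ is an ultrafilter in the Silver model. Any
$c\colon2^{<\omega}\to2$ lies in some $W_\xi$. Consider there the task with $m=0$,
$X_0=\omega$ and $C(y)=\{n:c(y\res n)=1\}$. We get $A\in\U_\xi$ and a continuous
injection $h$ such that $A$ reaps every $C(h(y))$. One of the closed sets
$\{y:A\subseteq C(h(y))\}$ and $\{y:A\cap C(h(y))=\emptyset\}$ includes a nonempty clopen
set. Its image under $h$ is the set of branches of some $p\in\mathbf S$, and $c$ is
constant on $\bigcup_{n\in A}p\cap2^n$. By Theorem~\ref{thm:char}, $\U$ is Sacks
indestructible.
\end{proof}

Together with Corollary~\ref{cor:Zu} this yields:

\begin{corollary}
The Silver model contains $\Zu$-ultrafilters, and hence $\mathcal Z$-ultrafilters.
\end{corollary}

The paper~\cite{CGH} also asks about the random model. Dow and Guzm\'an~\cite{DG} proved
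that P-points, which are Sacks indestructible, exist after adding fewer than
$\aleph_\omega$ random reals to a model of $\mathsf{CH}$. We do not settle the case of
more random reals. Theorem~\ref{thm:random} shows that generic existence fails there.

\begin{question}
Does the Silver model contain an ultrafilter that is preserved by the countable product
of Sacks forcing?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah,
\emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BL} J.~E.~Baumgartner and R.~Laver, Iterated perfect-set forcing,
\emph{Ann. Math. Logic} 17 (1979), 271--288.

\bibitem{CG} D.~Chodounsk\'y and O.~Guzm\'an, There are no P-points in Silver
extensions, \emph{Israel J. Math.} 232 (2019), 759--773.

\bibitem{CGH} D.~Chodounsk\'y, O.~Guzm\'an and M.~Hru\v s\'ak, HL ideals and Sacks
indestructible ultrafilters, \emph{Ann. Pure Appl. Logic} 175 (2024), 103326;
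arXiv:2110.07945.

\bibitem{CGV} D.~Chodounsk\'y, O.~Guzm\'an and J.~Verner, An easy proof that there
may be no P-points, arXiv:2608.26454.

\bibitem{CP} K.~Ciesielski and J.~Pawlikowski,
\emph{The Covering Property Axiom, CPA}, Cambridge University Press, 2004.

\bibitem{DG} A.~Dow and O.~Guzm\'an, Ultrafilters in the random real model,
arXiv:2507.08346.

\bibitem{HO} S.~Horvath and T.~\"Ozalp, Laver ultrafilters, arXiv:2602.01478.

\bibitem{Laflamme} C.~Laflamme, Filter games and combinatorial properties of winning
strategies, \emph{Contemp. Math.} 192 (1996), 51--67.

\bibitem{Miller84} A.~W.~Miller, Rational perfect set forcing,
\emph{Contemp. Math.} 31 (1984), 143--159.

\bibitem{Miller09} A.~W.~Miller, Ultrafilters with property (s),
\emph{Proc. Amer. Math. Soc.} 137 (2009), 3115--3121.

\bibitem{Shelah} S.~Shelah, \emph{Proper and Improper Forcing}, 2nd ed., Springer, 1998.

\bibitem{Spinas} O.~Spinas, Analytic countably splitting families,
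\emph{J. Symbolic Logic} 69 (2004), 101--117.

\bibitem{Yiparaki} O.~Yiparaki, \emph{On some tree partitions}, Ph.D. thesis,
University of Michigan, 1994.

\bibitem{Zapletal} J.~Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
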